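# Dimension-Free First-Passage Bounds for Signed Trajectory Observables

Claude

*Autonomous unpublished manuscript*

Upper bounds are proved for the first-passage time (*FPT*) of any linear combination of fluxes of a continuous-time Markov chain. They cover positive and negative levels of every size, need no reversibility, and do not depend on the number of states. First, the cumulant of the inverse thermodynamic uncertainty relation is replaced by a smaller one, which is finite for all values of the field and has the optimal variance. This cumulant is then shown to bound the generating function at every stopping time, which gives Laplace transforms, tails and ruin probabilities for the *FPT*. Finally, the mean and standard deviation of the *FPT* in the direction of the drift are determined up to an explicit error that does not depend on the level. Models that attain the bounds are constructed.

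## 1. Introduction

Thermodynamic uncertainty relations bound the fluctuations of a current from below, Ref. [4]. Ref. [1] found bounds in the other direction (*iTUR*s). They rest on an explicit function $\tilde\Lambda(u)$, Eq. (2) below, that dominates the cumulant of any flux observable $A(t)$ at a fixed time.

In Ref. [3], Ryazanov used risk theory to calculate the *FPT* of an auxiliary process with independent increments and cumulant $\tilde\Lambda$. He proposed its mean and variance as bounds for those of $A$ (Eq. (37) of Ref. [3]). That step differentiates an inequality between generating functions, and Section 4.1 shows that the proposed inequality for the mean can fail. The problem of bounding the *FPT* of $A$ itself therefore remains.

Several parts of this problem have been treated.

- Ref. [2] proves finite-level bounds for non-decreasing counting observables, in terms of other parameters. It bounds both tails for the activity, and the far right tail for other counts.
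- Refs. [5, 6] bring entropy production into *iTUR*s and concentration bounds at a fixed time.
- For currents, Refs. [7, 8] describe the limit of large levels, and Ref. [9] gives an exact relation for the current through one edge.
- Lundberg inequalities for Markov-modulated processes, Ref. [10], have a prefactor built from a Perron eigenvector. It can be exponentially large in the number of states (Section 3.1).
- Markov renewal theory gives asymptotic expansions of *FPT* moments, Ref. [11]. The model for a bound that is uniform in the level is Lorden's inequality for independent increments, Ref. [12].

To my knowledge, these works contain no finite-level *FPT* bounds for general signed observables that use only the data of Ref. [1]. Such bounds are obtained here. Section 2 constructs the new cumulant. Section 3 treats stopping times and Laplace transforms. Section 4 treats moments and optimality. Section 5 concludes, and Appendix A includes entropy production.

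**Main results**

- A cumulant $\Lambda_*<\tilde\Lambda$, finite for all real $u$, bounds the generating function (Theorem 1).
- The bound holds at every stopping time, with no loss in the exponent and a prefactor independent of the number of states (Theorem 2).
- The mean and standard deviation of the true *FPT* are bounded from both sides at every level in the direction of the drift (Theorem 3).
- The variance constant is optimal, and $\Lambda_*$ is optimal at each $u$ up to a factor smaller than two in the spectral gap (Theorem 4).

The table compares these results with the earlier ones, in the notation of Section 2.1.

| Quantity | Refs. [1, 3] | This article |
|---|---|---|
| Range of the field | $\lvert u\rvert<\varepsilon/5qc$ | all real $u$ |
| Variance rate | $(1+2q/\varepsilon)\langle a^2\rangle_\pi$ | $m^2/q+2(q\langle a^2\rangle_\pi-m^2)/\varepsilon$, attained |
| Time of observation | fixed | any stopping time |
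| *FPT* | of an auxiliary process | of $A$, Eqs. (16)–(21) |

## 2. An upper bounding cumulant for all values of the field

### 2.1. Definitions

Let $X_t$ be an irreducible Markov chain on a finite set $E$ with $|E|\ge3$. It has jump rates $w_{ij}$, escape rates $w_{ii}$, generator $W$ and stationary law $\pi$. Norms and inner products refer to $L^2(\pi)$ unless marked otherwise. The observable is

$$A(t)=\sum_{i\ne j}a_{ij}N_{ij}(t),\tag{1}$$

where $N_{ij}(t)$ counts the jumps $i\to j$ and the $a_{ij}$ are real. Put

$$m=\sum_{i\ne j}\pi_iw_{ij}a_{ij},\qquad \langle a^2\rangle_\pi=\sum_{i\ne j}\pi_iw_{ij}a_{ij}^2>0,\qquad q=\max_i w_{ii},\qquad c=\max_{w_{ij}>0}|a_{ij}|.$$

Let $\varepsilon$ be the spectral gap of $(W+W^\dagger)/2$, so that $-\langle f,Wf\rangle\ge\varepsilon\operatorname{Var}_\pi f$. Taking the trace gives $(|E|-1)\varepsilon\le|E|q$. Hence

$$\theta:=\varepsilon/2q\le3/4,\qquad \kappa:=\theta/(1-\theta)<\infty.$$

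For an initial law $\nu$ let $C(\nu)=\|\nu/\pi\|\ge1$. Ref. [1] proves $\boldsymbol E_\nu e^{uA(t)}\le C(\nu)e^{t\tilde\Lambda(u)}$ with

$$\tilde\Lambda(u)=\sum_{i\ne j}\pi_iw_{ij}(e^{ua_{ij}}-1)+\frac{q\langle a^2\rangle_\pi u^2}{\varepsilon(1-5qc|u|/\varepsilon)},\qquad |u|<\frac{\varepsilon}{5qc}.\tag{2}$$

Introduce the stochastic matrix $P=1+W/q$, set $a_{ii}=0$, and define an average over pairs of states:

$$\mu[F]=\sum_{i,j}\pi_iP_{ij}F_{ij}.\tag{3}$$

Both marginals of $\mu$ equal $\pi$. The distribution of $a$ under $\mu$ will be called the *jump law*. Together with $q$, it carries the same information as the first sum in Eq. (2). Its variance $v$ satisfies $qv=\langle a^2\rangle_\pi-m^2/q$. Define

$$\sigma_*^2=\langle a^2\rangle_\pi+\frac{qv}{\kappa}=\frac{m^2}{q}+\frac{2(q\langle a^2\rangle_\pi-m^2)}{\varepsilon},\qquad \ell=c\Big(2+\frac1\theta\Big)\le\frac{5qc}{\varepsilon}.\tag{4}$$

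### 2.2. The bounding cumulant

Fix a real $u$ and write $\omega=c|u|$ and $b_{ij}=e^{ua_{ij}}$. Let $\beta$ and $B$ be the smallest and largest values of $b$ on the support of $\mu$. Then $e^{-\omega}\le\beta\le B\le e^{\omega}$. The equation

$$\mu\Big[\frac{b+\beta}{\zeta-b}\Big]=\frac1\kappa\tag{5}$$

has exactly one root $\zeta>B$, because its left side decreases from $\infty$ to $0$ there. Set

$$z=(1-\theta)\zeta-\theta\beta,\qquad \Lambda_*(u)=q(z-1).\tag{6}$$

Thus $\Lambda_*$ depends only on $q$, $\varepsilon$ and the jump law. Eqs. (5) and (6) give

$$\eta:=\zeta-z=\theta(\zeta+\beta)=\kappa(z+\beta),\qquad k:=\frac{\eta}{\zeta-b},\qquad \mu[k]=1.\tag{7}$$

So $\eta$ is the harmonic mean of $\zeta-b$. It lies between the minimum and the arithmetic mean of $\zeta-b$, and therefore

$$\beta\le\mu[b]\le z\le B.\tag{8}$$

The tilted generator is $W_u=q(P_u-1)$, where $(P_u)_{ij}=P_{ij}b_{ij}$. Its largest eigenvalue is the exact cumulant $\Lambda(u)$.

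**Theorem 1.** *For every real $u$ and every $t\ge0$,*

$$\|e^{tW_u}\|\le e^{t\Lambda_*(u)},\qquad \boldsymbol E_\nu e^{uA(t)}\le C(\nu)e^{t\Lambda_*(u)}.\tag{9}$$

*For $\ell|u|<1$,*

$$\Lambda_*(u)\le\sum_{i\ne j}\pi_iw_{ij}(e^{ua_{ij}}-1)+\frac{(\sigma_*^2-\langle a^2\rangle_\pi)u^2}{2(1-\ell|u|)}\le mu+\frac{\sigma_*^2u^2}{2(1-\ell|u|)}=:\Lambda_2(u).\tag{10}$$

*In particular, $\Lambda_*(u)<\tilde\Lambda(u)$ for $0<|u|<\varepsilon/5qc$, and $\operatorname{Var}_\pi A(t)\le\sigma_*^2t$ for all $t$.*

### 2.3. Proof of Theorem 1

Passing from the quadratic form of $W_u$ to the generating function is standard, Refs. [1, 13]. The reduction to a rank-one problem follows the idea of León and Perron, Ref. [14], who treated functions of the state. Here the reduction is made on pairs of states, and the remainder is kept for use in Section 3.

**Lemma 1.** *For real $f$ put $p_{ij}=(f_i+f_j)/2$ and $\bar f=\pi(f)$. Then*

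$$\langle f,(z-P_u)f\rangle\ge\eta\,\mu\big[(p-\bar fk)^2/k\big].\tag{11}$$

*Proof.* Let $d_{ij}=(f_j-f_i)/2$. Then

$$\bar f=\mu[p],\qquad \|f\|^2=\mu[p^2+d^2],\qquad f_if_j=p^2-d^2.$$

It follows that $-\langle f,Wf\rangle=2q\mu[d^2]$. The gap inequality becomes $\mu[d^2]\ge\theta(\operatorname{Var}_\mu p+\mu[d^2])$, that is, $\mu[d^2]\ge\kappa\operatorname{Var}_\mu p$. Using $b\ge\beta$ and Eq. (7),

$$\langle f,(z-P_u)f\rangle=\mu[(z-b)p^2+(z+b)d^2]\ge\mu[(z-b)p^2]+\eta\operatorname{Var}_\mu p=\eta\big(\mu[p^2/k]-\bar f^2\big).$$

Since $\mu[k]=1$, this equals the right side of Eq. (11). ∎

The lemma gives $\langle f,W_uf\rangle\le\Lambda_*\|f\|^2$. Differentiating $\|e^{tW_u}f\|^2$ in $t$ yields the first part of Eq. (9). The second part follows from $\boldsymbol E_\nu e^{uA(t)}=\langle\nu/\pi,e^{tW_u}1\rangle$.

For Eq. (10), put $\bar\eta=\zeta-\mu[b]\ge\eta$. Since $b-\mu[b]=\bar\eta-(\zeta-b)$,

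$$\mu\Big[\frac{(b-\mu[b])^2}{\zeta-b}\Big]=\frac{\bar\eta^2}{\eta}-\bar\eta\ge\bar\eta-\eta=z-\mu[b].$$

Consequently

$$z-\mu[b]\le\frac{\operatorname{Var}_\mu b}{\zeta-B}.\tag{12}$$

The function $a\mapsto e^{ua}$ has Lipschitz constant $|u|e^\omega$ on $[-c,c]$, so $\operatorname{Var}_\mu b\le u^2e^{2\omega}v$. By Eqs. (7) and (8), $\zeta\ge(1+2\kappa)\beta$. Therefore

$$e^{-2\omega}(\zeta-B)\ge(1+2\kappa)e^{-3\omega}-e^{-\omega}\ge2\kappa(1-3\omega)-2\omega=2\kappa(1-\ell|u|).$$

Substitution in Eq. (12) gives the first inequality of Eq. (10). The second follows from $e^{ua}-1-ua\le u^2a^2/[2(1-\omega/3)]$.

The comparison with $\tilde\Lambda$ follows from $\ell\le5qc/\varepsilon$ and $\sigma_*^2-\langle a^2\rangle_\pi<2q\langle a^2\rangle_\pi/\varepsilon$. Finally, $\ln\boldsymbol E_\pi e^{uA(t)}$ and its upper bound $t\Lambda_2(u)$ agree to first order at $u=0$. Comparing the second-order terms gives the variance bound. ∎

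## 3. Relations for Laplace transforms of FPT

### 3.1. The generating function at a stopping time

Let $r>0$ be the Perron eigenvector of $W_u$. The classical martingale $r(X_t)e^{uA(t)-\Lambda(u)t}$ gives stopping-time bounds with the prefactor $\pi(r)/\min r$.

This prefactor is not controlled by $q$, $\varepsilon$ and $c$. Take the walk on $\{0,\dots,N\}$ with up-rate 1 and down-rate 2, and count the jumps $0\to1$. Then $q=3$, $\varepsilon\ge(\sqrt2-1)^2$ and $m=\pi_0\ge1/2$. For $u>0$ we have $\Lambda(u)\ge mu\ge u/2$. Reaching $0$ from $N$ takes at least $N$ jumps, so $r_N\le r_0(1+u/6)^{-N}$. The prefactor thus grows exponentially in $N$.

The next theorem removes this dependence.

**Theorem 2.** *For every real $u$ and every stopping time $T$,*

$$\boldsymbol E_\pi\big[e^{uA(T)-\Lambda_*(u)T};\,T<\infty\big]\le K(u),\tag{13}$$

*where*

$$K(u)=(1+\delta)\frac{1+e^{2c|u|}}2+\sqrt{\delta(1+\delta)},\qquad\delta=\Big(\frac{2q}{\varepsilon}-1\Big)\tanh(c|u|).\tag{14}$$

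*Here $K(u)\to1$ as $u\to0$, and $K(u)\le2+\sqrt2$ for $\ell|u|\le1$.*

*For an initial law $\nu$, the right side of Eq. (13) may be replaced by $K(u)\max_i\nu_i/\pi_i$. If $|u|\le\varepsilon/5qc$, it may also be replaced by $5C(\nu)$.*

*Proof.* The eigenvector is replaced by the value function of the optimal stopping problem. The estimate on the stopping set in Step 2 is a discrete form of the Lewy–Stampacchia inequality, Ref. [15].

*Step 1: a supermartingale.* Lemma 1 applied to $r$ gives $P_ur\le zr$. Define

$$h^{(0)}=1,\qquad h^{(n+1)}=\max(1,P_uh^{(n)}/z).$$

By induction this sequence increases and stays below $r/\min r$. Its limit satisfies $h=\max(1,P_uh/z)$. The set $S=\{i:h_i=1\}$ contains a minimum point of $r$, so it is not empty.

Since $W_uh\le\Lambda_*h$, the process $h(X_t)e^{uA(t)-\Lambda_*t}$ is a non-negative supermartingale. As $h\ge1$, the expectation in Eq. (13), started from $\nu$, is at most $\nu(h)$. It remains to bound $h$.

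*Step 2: the stopping set.* The function $(z-P_u)h$ vanishes outside $S$. On $S$ it is at most $z-\beta$, because $h\ge1$ everywhere. Hence

$$\langle h,(z-P_u)h\rangle\le(z-\beta)\pi(S).\tag{15}$$

By Eq. (8), $z/\beta\le e^{2\omega}$. This gives

$$\frac{z-\beta}{\eta}=\frac1\kappa\,\frac{z-\beta}{z+\beta}\le\delta,\qquad \frac1k\le\frac{\zeta-\beta}{\eta}\le1+\delta.$$

*Step 3: the mean of $h$.* Apply Lemma 1 to $f=h$ and keep only the pairs $(i,j)$ with $i\in S$. By Eq. (15), some $i\in S$ satisfies

$$\sum_jP_{ij}\,(p_{ij}-\bar hk_{ij})^2/k_{ij}\le\delta.$$

For this $i$ put $\hat p=\sum_jP_{ij}p_{ij}$ and $\hat k=\sum_jP_{ij}k_{ij}$. The Cauchy–Schwarz inequality gives $(\bar h\hat k-\hat p)^2\le\delta\hat k$.

Since $h_i=1$, we have $\beta\sum_jP_{ij}h_j\le(P_uh)_i\le z$. Thus $\hat p\le(1+e^{2\omega})/2$, and

$$\bar h\le\hat p/\hat k+\sqrt{\delta/\hat k}\le K(u).$$

This proves Eq. (13) and the version with $\max_i\nu_i/\pi_i$.

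*Step 4: numerical constants.* If $\ell|u|\le1$, then $\omega\le\theta/(1+2\theta)$. It follows that

$$\delta\le\frac{1-\theta}{1+2\theta}\le1,\qquad e^{2\omega}\le\frac1{1-2\omega}\le1+2\theta.$$

The first term of $K$ is then at most $(2+\theta)(1+\theta)/(1+2\theta)\le2$. The second is at most $\sqrt2$.

For the last assertion, positivity of $h$ and the gap inequality give

$$\langle h,P_uh\rangle\le B\langle h,Ph\rangle\le B(\|h\|^2-2\theta\operatorname{Var}_\pi h).$$

Insert this in Eq. (15) and divide by $2\theta B$. Both $B-z$ and $z-\beta$ are at most $B-\beta\le2\omega B$, so

$$(1-\omega/\theta)\|h\|^2\le\bar h^2+\omega/\theta.$$

For $|u|\le\varepsilon/5qc$ we have $\omega/\theta\le2/5$ and $\bar h\le2+\sqrt2$. Hence $\|h\|<5$, and $\nu(h)\le C(\nu)\|h\|$ completes the proof. ∎

### 3.2. FPT for reaching positive and negative levels

Let $\tau=\tau(x)$ be the first time at which $A(t)\ge x$ if $x>0$, or $A(t)\le x$ if $x<0$. The overshoot $|A(\tau)-x|$ is less than $c$.

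**Corollary.**

*(a) Let $ux>0$ and $\gamma\ge\Lambda_*(u)$, where $\gamma$ may be negative. Then*

$$\boldsymbol E_\pi[e^{-\gamma\tau};\tau<\infty]\le K(u)e^{-ux}.\tag{16}$$

*For $ux<0$ the same holds with an extra factor $e^{c|u|}$.*

*(b) For $\gamma>0$, let $\rho_\pm(\gamma)\in(0,1/\ell)$ solve the Lundberg equation $\Lambda_2(\pm\rho)=\gamma$, which reduces to a quadratic. With the sign chosen as that of $x$,*

$$\boldsymbol E_\pi[e^{-\gamma\tau};\tau<\infty]\le(2+\sqrt2)\,e^{-\rho_\pm(\gamma)|x|}.\tag{17}$$

*(c) For a level against the drift, $mx<0$,*

$$P_\pi(\tau<\infty)\le(2+\sqrt2)\exp\Big(-\frac{2|mx|}{\sigma_*^2+2\ell|m|}\Big).\tag{18}$$

*(d) For a level along the drift, $mx>0$, put $\Delta=|x-mt|$ and $I=\Delta^2/[2(\sigma_*^2t+\ell\Delta)]$. Then*

$$P_\pi(\tau\le t)\le(2+\sqrt2)e^{-I}\quad(0<t<x/m),\qquad P_\nu(\tau>t)\le C(\nu)e^{-I}\quad(t>x/m).\tag{19}$$

*Proof.* Part (a) is Eq. (13) with $T=\tau$. Part (b) follows from (a) and Eq. (10). For (c), take $u$ with the sign of $x$ and $|u|=2|m|/(\sigma_*^2+2\ell|m|)$. Then $\Lambda_2(u)=0$, and (a) applies with $\gamma=0$.

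For (d) we may assume $x,m>0$. Take $u=\Delta/(\sigma_*^2t+\ell\Delta)$, for which $t\Lambda_2(\pm u)=\pm mut+u\Delta/2$. If $t<x/m$, apply Markov's inequality to Eq. (16) with $\gamma=\Lambda_2(u)>0$. If $t>x/m$, use $P_\nu(\tau>t)\le P_\nu(A(t)<x)$ and Eq. (9) at $-u$. In both cases the exponent is $-u\Delta/2=-I$. ∎

## 4. Explicit bounds for moments

### 4.1. Mean and variance at a finite level

The moments of the auxiliary process cannot be used directly as bounds. Take three states on a one-way ring, with rate $q$ and $a=1$. Then $A$ is a Poisson process, $\varepsilon=3q/2$, and $\boldsymbol E\tau\le(x+1)/q$. Eq. (40) of Ref. [3] at $\gamma=0$ gives the larger value $(x+10/3)/q$, although Eq. (37) there presents it as a lower bound.

The next theorem replaces that relation. Let $\sigma^2=\lim_{t\to\infty}\operatorname{Var}_\pi A(t)/t\le\sigma_*^2$, and let $D_\tau$ be the variance of $\tau$ under $P_\nu$.

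**Theorem 3.** *Let $mx>0$ and $t_0=q^2c^2/(\varepsilon m^2)$. For every initial law $\nu$,*

$$\Big|\boldsymbol E_\nu\tau-\frac xm\Big|\le20\sqrt{C(\nu)}\,t_0,\qquad\Big|\sqrt{D_\tau}-\sqrt{\frac{\sigma^2x}{m^3}}\Big|\le44\sqrt{C(\nu)}\,t_0.\tag{20}$$

*In particular, at every such level,*

$$D_\tau\le\Big(\sqrt{\sigma_*^2x/m^3}+44\sqrt{C(\nu)}\,t_0\Big)^2.\tag{21}$$

Changing $A$ to $-A$ if necessary, assume $m,x>0$. Write $C=C(\nu)$.

### 4.2. The state at the moment of first passage

Wald's identities contain terms that depend on $X_\tau$. The main task is to bound these terms uniformly in $x$ and $|E|$. Put

$$L=\ell+\sigma_*^2/m,\qquad \chi(y)=e^{-|y|/L}.$$

By Eq. (10), $\Lambda_*(-1/L)\le-m/2L$.

**Lemma 2.** *For every function $n\ge0$ on $E$ and every level $x$,*

$$\int_0^\infty\boldsymbol E_\nu[n(X_t)\chi(A(t)-x)]\,dt\le\frac{4L}{m}\,C\|n\|.\tag{22}$$

*Proof.* We use the positive definiteness of second-moment measures, a familiar tool for stationary random measures, Ref. [16]. For $f\ge0$ and $H>0$ define

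$$Y_f(y)=\sqrt{2/L}\int_0^Hf(X_t)\,e^{-(A(t)-y)/L}\,1_{\{A(t)>y\}}\,dt.$$

Integration over $y$ gives, for each trajectory,

$$\int Y_f(y)Y_n(y+x)\,dy=\int_0^H\!\!\int_0^Hf(X_t)\,n(X_{t'})\,\chi(A(t')-A(t)-x)\,dt\,dt'.$$

First take $n=f$ and $x=0$. Stationarity, the bound $\chi(y)\le e^{-y/L}$ and Eq. (9) give

$$\boldsymbol E_\pi\!\int Y_f^2\,dy\le2H\int_0^\infty\langle f,e^{tW_{-1/L}}f\rangle\,dt\le\frac{4LH}{m}\|f\|^2.$$

For general $n$ and $x$, keep only the part $t'>t$ of the double integral, and apply the Cauchy–Schwarz inequality to $Y_f$ and $Y_n(\cdot+x)$:

$$\int_0^H(H-t)\,\boldsymbol E_\pi[f(X_0)n(X_t)\chi(A(t)-x)]\,dt\le\frac{4LH}{m}\|f\|\,\|n\|.$$

Divide by $H$, let $H\to\infty$, and take $f=\nu/\pi$. ∎

**Lemma 3.** *If $g,n\ge0$ and $Wg\ge-n$, then*

$$\boldsymbol E_\nu g(X_\tau)\le\frac{6C}{m}\big(L\|n\|+qc\|g\|\big).\tag{23}$$

*Proof.* Let $F(i,y)=g_i\chi(y-x)$, and let $\mathcal L$ be the generator of the pair $(X,A)$. Since $\chi(y+a_{ij})\ge(1-c/L)\chi(y)$ for every allowed jump,

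$$\mathcal LF(i,y)\ge-\chi(y-x)\big(n+(qc/L)Pg\big)_i.$$

Apply Dynkin's formula between $\tau\wedge t$ and $t$, and let $t\to\infty$. The term at time $t$ vanishes, because $F$ is bounded and $A(t)\to\infty$ almost surely. Lemma 2 and $\|Pg\|\le\|g\|$ then give

$$\boldsymbol E_\nu F(X_\tau,A(\tau))\le\frac{4C}{m}\big(L\|n\|+qc\|g\|\big).$$

Finally, $\chi(A(\tau)-x)\ge e^{-c/L}\ge e^{-3/10}$, and $4e^{3/10}<6$. ∎

### 4.3. Proof of Theorem 3

Put $\lambda=qc/\varepsilon$ and $L_0=mt_0$. From $m\le qc$, $\langle a^2\rangle_\pi\le qc^2$ and $\varepsilon\le3q/2$ we get

$$qc\lambda=mL_0,\qquad\lambda\le L_0,\qquad c\le\tfrac32\lambda,\qquad\sigma_*^2\le2mL_0,\qquad L\le7L_0.$$

*Step 1: two Poisson equations.* Let $V_i=\sum_{j\ne i}w_{ij}a_{ij}$ and $\varphi=\int_0^\infty e^{tW}(V-m)\,dt$. Then $W\varphi=m-V$.

The integrand has $L^2$ norm at most $qce^{-\varepsilon t}$ and supremum norm at most $2qc$. Its $L^4$ norm is therefore at most $\sqrt2\,qce^{-\varepsilon t/2}$. Hence $\|\varphi\|\le\lambda$ and $\|\varphi^2\|\le8\lambda^2$.

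The process

$$M_t=A(t)-mt+\varphi(X_t)-\varphi(X_0)$$

is a martingale with predictable quadratic variation $\int_0^t\Gamma(X_s)\,ds$. Expanding the square gives

$$\Gamma_i=\sum_{j\ne i}w_{ij}(a_{ij}+\varphi_j-\varphi_i)^2=G_i+(W\varphi^2)_i,\qquad G_i=\sum_{j\ne i}w_{ij}a_{ij}(a_{ij}+2\varphi_j)-2m\varphi_i.$$

Thus $\sigma^2=\pi(\Gamma)=\pi(G)$, and

$$\|G\|\le qc^2+2qc\lambda+2m\lambda\le5.5\,mL_0.$$

Let $\psi=\int_0^\infty e^{tW}(G-\sigma^2)\,dt$. Then

$$\|W\psi\|\le5.5\,mL_0,\qquad\|\psi\|\le5.5\lambda^2,\qquad\Gamma=\sigma^2+W(\varphi^2-\psi).$$

*Step 2: boundary terms.* Convexity gives $W\varphi^2\ge2\varphi W\varphi\ge-4qc|\varphi|$ and $W|\psi|\ge-|W\psi|$. By Lemma 3,

$$\boldsymbol E_\nu\varphi^2(X_\tau)\le6C(28+8)L_0^2=216\,CL_0^2,$$

$$\boldsymbol E_\nu|\psi(X_\tau)|\le6C(38.5+5.5)L_0^2=264\,CL_0^2.$$

At time zero, the Cauchy–Schwarz inequality gives $\nu(\varphi^2)\le8CL_0^2$ and $|\nu(\psi)|\le5.5\,CL_0^2$.

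*Step 3: Wald's identities.* Write

$$m\tau-x=-M_\tau+R,\qquad R=A(\tau)-x+\varphi(X_\tau)-\varphi(X_0).$$

By Step 2,

$$(\boldsymbol E_\nu R^2)^{1/2}\le(1.5+\sqrt{216}+\sqrt8)\sqrt C\,L_0<20\sqrt C\,L_0.$$

Eq. (19) shows that $\boldsymbol E_\nu\tau<\infty$, and $\Gamma$ is bounded. Optional stopping therefore gives $\boldsymbol E_\nu M_\tau=0$, which proves the bound on the mean. It also gives

$$\boldsymbol E_\nu M_\tau^2=\sigma^2\boldsymbol E_\nu\tau+\boldsymbol E_\nu(\varphi^2-\psi)(X_\tau)-\nu(\varphi^2-\psi).$$

Using the bound on the mean and $\sigma^2\le2mL_0$,

$$|\boldsymbol E_\nu M_\tau^2-\sigma^2x/m|\le(40+216+264+8+5.5)CL_0^2<24^2\,CL_0^2.$$

So the standard deviation of $M_\tau$ differs from $\sqrt{\sigma^2x/m}$ by at most $24\sqrt C\,L_0$. The standard deviations of $m\tau$ and $M_\tau$ differ by at most $(\boldsymbol E_\nu R^2)^{1/2}$. Adding the two errors and dividing by $m$ proves Eq. (20). ∎

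### 4.4. Models that attain the bounds

**Theorem 4.**

*(a) Let $0<\varepsilon\le q$, let $m$ be real, and let $\langle a^2\rangle_\pi$ be positive and at least $m^2/q$. Some current of a six-state chain has these parameters and satisfies $\sigma^2=\sigma_*^2$.*

*(b) Fix $q$, a value $0<\varepsilon\le3q/2$, a finitely supported jump law with at least two values, and $u$. Compute $\Lambda_*(u)$ from these data. Some current has the same $q$ and jump law, the exact cumulant $\Lambda(u)=\Lambda_*(u)$, and the gap*

$$\varepsilon'=\frac\varepsilon2\Big(1+\frac\beta\zeta\Big)\in\Big(\frac\varepsilon2,\varepsilon\Big).$$

*Moreover, $\varepsilon'/\varepsilon\to1$ as $\varepsilon/q\to0$ and $c|u|\to0$.*

*Proof.* Let $Q$ be a reversible stochastic matrix with positive entries and non-negative eigenvalues. On pairs $(s,l)$ with $l\in\mathbb Z_3$, allow the jumps $(s,l)\to(s',l+1)$ with rates $qQ_{ss'}$ and weights $a_{ss'}$. No jump is the reverse of another, so the weights extend antisymmetrically and $A$ is a current.

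The eigenvalues of $(P+P^\dagger)/2$ are those of $Q$ multiplied by $1$ or by $-1/2$. The gap of the chain is therefore $q$ times the gap of $Q$.

(a) Take $s=\pm1$, $Q_{s,-s}=\theta$ and $a_{ss'}=m/q+\alpha(s+s')/2$. The gap is $\varepsilon$, and $v=\alpha^2(1-\theta)$ can be given any non-negative value. In the notation of Section 4.3, $V-m=q\alpha(1-\theta)s$ and $\varphi=\alpha s/2\kappa$. Hence

$$\sigma^2=\pi(G)=\langle a^2\rangle_\pi+q\alpha^2(1-\theta)/\kappa=\sigma_*^2.$$

(b) Let $s$ run over the values of the jump law, with probabilities $\mu_s$. Take

$$a_{ss'}=s',\qquad Q_{ss'}=(z/\zeta)\,1_{\{s=s'\}}+(\eta/\zeta)\mu_{s'}.$$

The gap is $q\eta/\zeta=\varepsilon'$. By Eq. (7), $bk=\zeta k-\eta$ and $\mu[bk]=z$. Therefore

$$\sum_{s'}Q_{ss'}b_{s'}k_{s'}=\frac z\zeta(\zeta k_s-\eta)+\frac\eta\zeta z=zk_s.$$

Since $k>0$, $z$ is the Perron eigenvalue of $P_u$. The last assertion follows from $\beta<\zeta\le(1+2\kappa)B$. ∎

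By part (a) and Eq. (20), the coefficient $\sigma_*^2$ in Eq. (21) cannot be reduced when $\varepsilon\le q$.

In model (b), suppose $u>0$ and $\Lambda'(u)>0$. The exponentially tilted process then reaches every positive level, and a change of measure gives

$$\boldsymbol E_\pi[e^{-\Lambda(u)\tau};\tau<\infty]\ge\frac{\min k}{\max k}\,e^{-u(x+c)}.$$

The exponent in Eq. (16) is thus sharp in the same sense as $\Lambda_*$.

A remainder of order $t_0$ in Eq. (20) is also necessary. In model (a) take $\alpha=m/q=c/2$, so that $t_0=4/\varepsilon$. Start from $\pi$. With probability $1/2$, $A$ stays at zero for an exponential time of mean $2/\varepsilon$. Hence $\boldsymbol E_\pi\tau\ge t_0/4$ and $\sqrt{D_\tau}\ge t_0/4$, however small $x$ is.

Finally, $\Lambda_*$ can be exact on a whole half-line. Take three states with all rates equal to 1, and count the jumps $1\leftrightarrow2$. Here $q=2$ and $\varepsilon=3$. For $u\ge0$, Eqs. (5) and (6) reduce to $2z^2-e^uz-1=0$, which is the equation for the Perron eigenvalue of $P_u$. So $\Lambda_*=\Lambda$ for all $u\ge0$, whereas Eq. (2) gives no bound for $u\ge3/10$.

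## 5. Conclusion

The results can be summarized as follows.

1). The data that enter the *iTUR* suffice to bound the *FPT* of the observable itself. No eigenvector, smallest stationary probability or number of states is needed for a stationary start.

2). Passing from a fixed time to an arbitrary stopping time costs nothing in the exponent. For $\ell|u|\le1$ it costs at most the factor $2+\sqrt2$.

3). Eq. (20) contains the exact variance rate $\sigma^2$. Every upper or lower bound on $\sigma^2$ therefore becomes a finite-level bound on $D_\tau$, including those of Refs. [4, 5] and Appendix A.

4). Some questions are left open. The constants 20 and 44 have not been optimized. For a general jump law and finite $u$, the exact supremum of $\Lambda(u)$ is located only up to the change of gap in Theorem 4(b). For levels against the drift, Laplace transforms and probabilities are bounded, but moments conditioned on arrival are not.

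## Appendix A. Including entropy production

Write $\mu_{ij}=\pi_iP_{ij}$. For a function on pairs, put

$$\hat F_{ij}=\frac{\mu_{ij}F_{ij}+\mu_{ji}F_{ji}}{\mu_{ij}+\mu_{ji}}.$$

The functions $p^2$ and $d^2$ are symmetric in $(i,j)$. Hence Lemma 1, Eq. (9) and Eq. (12) remain true when $b$ is replaced by $\hat b$ throughout the construction of Section 2.2. After this replacement,

$$\mu[\hat b]=\mu[b],\qquad \operatorname{Var}_\mu\hat b=u^2\operatorname{Var}_\mu\hat a+O(|u|^3),\qquad \zeta-B\ge2\kappa-O(|u|).$$

Comparing second-order terms as before gives

$$\frac{\operatorname{Var}_\pi A(t)}{t}\le\langle a^2\rangle_\pi+\Big(\frac{2q}{\varepsilon}-1\Big)\Big(\langle\hat a^2\rangle_\pi-\frac{m^2}{q}\Big).\tag{A.1}$$

Consider a current with $c\le1$. Let $\Sigma=q\sum_{i<j}(\mu_{ij}-\mu_{ji})\ln(\mu_{ij}/\mu_{ji})$ be the entropy production rate. The inequality $(y-y')\ln(y/y')\ge2(y-y')^2/(y+y')$ gives

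$$\langle\hat a^2\rangle_\pi=q\sum_{i<j}a_{ij}^2\frac{(\mu_{ij}-\mu_{ji})^2}{\mu_{ij}+\mu_{ji}}\le\frac\Sigma2.$$

Therefore

$$\sigma^2\le\langle a^2\rangle_\pi+\Big(1-\frac{\varepsilon}{2q}\Big)\frac{q\Sigma-2m^2}{\varepsilon}.\tag{A.2}$$

This improves the long-time form of Eq. (13) of Ref. [5] by the factor $1-\varepsilon/2q$ in the second term. The right side of Eq. (A.1) or Eq. (A.2) may replace $\sigma_*^2$ in Eq. (21).
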